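\documentclass[11pt,a4paper]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Rp}{\mathbb{R}_{\geq 0}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bmin}{\mathbf{m}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bz}{\mathbf{0}}
\newcommand{\Id}{\mathbf{I}}
\newcommand{\ip}[2]{\langle #1,\,#2\rangle}
\DeclareMathOperator{\supp}{supp}

\title[Complete dissipativity and regular unitary dilations]
{A short proof of the classification of regular unitary dilations
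via complete dissipativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T$ be a $d$-parameter $C_0$-semigroup over a Hilbert space, with bounded
generators. Dahya showed that $T$ has a regular unitary dilation if and only if
its generators are \emph{completely dissipative}, and that this is also
equivalent to approximability by regularly dilatable semigroups. His proof
combines Ptak's dilation theorem with a power series analysis of the Brehmer
operators and a perturbation argument. We give a self-contained proof which needs
none of these. The dissipation operators are the mixed partial derivatives of a
single function, and the fundamental theorem of calculus then gives an identity
from which both directions can be read off. As an application, we extend the
classification to unbounded generators, with complete dissipativity understood in
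the sense of forms.
\end{abstract}

\maketitle

\section{Introduction}

The dilation theory of semigroups goes back to Sz.-Nagy \cite{Nagy1953}, who
realised every contractive $C_0$-semigroup over a Hilbert space as a compression
of a unitary group. Two commuting contractive semigroups can still be dilated
simultaneously \cite{Slocinski1974}, but larger families require additional
hypotheses. A more tractable notion, introduced for commuting contractions by
Brehmer \cite{Brehmer1961}, is that of a \emph{regular} dilation, for which the
compression of the unitary group is prescribed at all times and not just at
positive ones.

Commuting $C_0$-semigroups $T_1,\ldots,T_d$ over a Hilbert space $\HH$ will be
treated as one \emph{$d$-parameter $C_0$-semigroup}
$T(\bt)=\prod_{i=1}^d T_i(t_i)$, $\bt\in\Rp^d$. The generators of $T$ are the
generators $A_1,\ldots,A_d$ of the $T_i$. A \emph{regular unitary dilation} of
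$T$ consists of a strongly continuous unitary representation $U$ of $\R^d$ over a
Hilbert space $\HH'$ and an isometry $r\colon\HH\to\HH'$ with
\[
    r^{*}U(\bt)r=T(\bt^{-})^{*}T(\bt^{+})\qquad(\bt\in\R^d),
\]
where $\bt^{\pm}$ are the co-ordinatewise positive and negative parts of $\bt$.

In \cite[Theorem~3.2]{Ptak1985} Ptak characterised the existence of such
dilations by Brehmer's inequalities on the values of $T$. For bounded generators,
Dahya \cite{Dahya2022} replaced these by $2^d$ inequalities on the generators,
called \emph{complete dissipativity} (see Definition~\ref{defn:diss}). In the
sequel \cite{Dahya2023} he built on this result to treat unbounded generators by
means of approximants and polynomial bounds. The purpose of the present paper is
to give a simpler proof of the main result of the first of these works,
\cite[Theorem~1.1]{Dahya2022}.

\begin{thm}[Dahya's classification]\label{thm:main}
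For $d\in\mathbb{N}$ and a $d$-parameter $C_0$-semigroup $T$ over $\HH$ whose
generators are bounded, the following are equivalent.
\begin{enumerate}
\item $T$ admits a regular unitary dilation.
\item $T$ has completely dissipative generators.
\item Some net $(T^{(\alpha)})_\alpha$ of $d$-parameter $C_0$-semigroups over
    $\HH$, each admitting a regular unitary dilation, satisfies
    $\sup_{\bt\in L}\|T^{(\alpha)}(\bt)-T(\bt)\|\to0$ for every compact
    $L\subseteq\Rp^d$.
\item Some such net satisfies
    $\sup_{\bt\in L}\|(T^{(\alpha)}(\bt)-T(\bt))\xi\|\to0$ for every $\xi\in\HH$
    and every compact $L\subseteq\Rp^d$.
\end{enumerate}
\end{thm}

The proof in \cite{Dahya2022}, which is the only one we know of, expands the
Brehmer operators in power series, identifies the leading term combinatorially,
and estimates the remainder. This gives a dilation only when the inequalities are
strict. The general case is reached by perturbing the generators and passing to a
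limit, and Ptak's theorem is invoked in each of the three non-trivial
implications.

We replace all of this by one exact identity (Lemma~\ref{lemm:identity}), which is
proved by the product rule and the fundamental theorem of calculus. The only other
ingredient is the standard construction of a unitary representation from a
positive definite function, whose short proof is included. After recalling this
and the definitions in \S\ref{sec:defs}, we derive the identity in
\S\ref{sec:identity} and prove Theorem~\ref{thm:main} in \S\ref{sec:main}.

The identity has two antecedents. The classical proof of Brehmer's theorem for
commuting contractions also rewrites a quadratic form as a sum of positive terms
(see \cite[\S I.9]{NagyFoias1970}, and \cite{Li2016} for a matrix factorisation),
and our identity is a continuous counterpart of that computation. For $d=1$ it is
a form of the familiar energy balance for dissipative systems (\emph{cf.}
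\cite{SV2017}, where energy balance is used to construct dilations of
multi-parameter semigroups). What we add is the observation that for every $d$ the
computation can be done directly in continuous time, where it produces exactly
Dahya's dissipation operators.

In \cite[Remark~4.4]{Dahya2022} it is asked whether complete dissipativity can be
defined for unbounded generators in such a way that the classification survives.
Since our argument only differentiates orbits, it gives a positive answer. This is
shown in \S\ref{sec:unbounded}, where the terms below are defined.

\begin{thm}[Classification for unbounded generators]\label{thm:unbounded}
Let $T$ be any $d$-parameter $C_0$-semigroup over $\HH$ and let $\DD$ be an
admissible domain for $T$ (one always exists). Then $T$ admits a regular unitary
dilation if and only if its generators are completely dissipative on $\DD$.
\end{thm}

\section{Definitions}\label{sec:defs}

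Hilbert spaces are complex, with inner products linear in the first argument. The
letters $C,K$ always denote subsets of $\{1,\ldots,d\}$. We use the following
notation.
\begin{itemize}
\item $\R^d$ is ordered co-ordinatewise, $\supp\bu=\{i\mid u_i\neq0\}$, and
    $\be_C\in\{0,1\}^d$ is the vector with support $C$.
\item $A(C)=\prod_{i\in C}A_i$ and
    $\partial_K=\prod_{i\in K}\partial/\partial u_i$. Empty products are the
    identity.
\item $\Omega_K=\{\bu\in\Rp^d\mid\supp\bu=K\}$. These $2^d$ faces partition
    $\Rp^d$. Integrals over $\Omega_K$ are taken with respect to Lebesgue measure
    in the variables $(u_i)_{i\in K}$. The face $\Omega_\emptyset=\{\bz\}$
    carries the unit point mass.
\end{itemize}

\subsection{Notions of dilation}

For a $d$-parameter $C_0$-semigroup $T$ and finitely supported functions
$x,z\colon\R^d\to\HH$ put
\begin{equation}\label{eq:form}
    Q_T(x,z)=\sum_{\bs,\bt\in\R^d}
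    \ip{T((\bs-\bt)^{+})\,x(\bs)}{T((\bs-\bt)^{-})\,z(\bt)},
    \qquad Q_T(x)=Q_T(x,x).
\end{equation}
This sesquilinear form is unchanged when $x$ and $z$ are translated by the same
vector. The next lemma is a special case of the classical theorem on positive
definite functions on groups \cite[Theorem~I.7.1]{NagyFoias1970}. It holds without
any assumption on the generators.

\begin{lemm}[Naimark, Sz.-Nagy]\label{lemm:gns}
$T$ admits a regular unitary dilation if and only if $Q_T(x)\geq0$ for all
finitely supported $x\colon\R^d\to\HH$.
\end{lemm}

\begin{proof}
Given a dilation, one has $Q_T(x)=\|\sum_{\bs}U(\bs)\,r\,x(\bs)\|^2\geq0$.

Conversely, suppose that $Q_T$ is positive semi-definite. Let $\HH'$ be the
Hilbert space obtained from it by factoring out null vectors and completing. The
translations $(U(\ba)x)(\bs)=x(\bs-\ba)$ induce a unitary representation $U$ of
$\R^d$ over $\HH'$. By \eqref{eq:form} and the strong continuity of $T$, each
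function $\ba\mapsto Q_T(U(\ba)x,z)$ is continuous. So $U$ is weakly continuous
and, being unitary, strongly continuous. Let $r\xi$ be the function with value
$\xi$ at $\bz$ and value $0$ elsewhere. Then
$Q_T(U(\ba)r\xi,r\eta)=\ip{T(\ba^{+})\xi}{T(\ba^{-})\eta}$. For $\ba=\bz$ this
says that $r$ is an isometry, and in general it says that
$r^{*}U(\ba)r=T(\ba^{-})^{*}T(\ba^{+})$.
\end{proof}

\subsection{Dissipativity conditions on the generators}

From here until the end of \S\ref{sec:main} the generators of $T$ are bounded.
They commute, and $T(\bt)=\exp(\sum_i t_iA_i)$.

\begin{defn}[{\cite[Definition~2.8]{Dahya2022}}]\label{defn:diss}
The \emph{dissipation operators} of $T$ are
\[
    S_{T,K}=\bigl(-\tfrac12\bigr)^{|K|}\sum_{C\subseteq K}A(C)^{*}A(K\setminus C).
\]
The generators are \emph{completely dissipative} if $S_{T,K}\geq0$ for every $K$.
\end{defn}

For instance, $S_{T,\emptyset}=\Id$ and $S_{T,\{i\}}=-\frac12(A_i+A_i^{*})$.

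\section{An integral identity}\label{sec:identity}

The following lemma expresses $Q_T$ in terms of the dissipation operators, with
one term for each face of the orthant.

\begin{lemm}\label{lemm:identity}
Let $x\colon\R^d\to\HH$ have finite support contained in $\Rp^d$, and set
\[
    y(\bu)=\sum_{\bs\geq\bu}T(\bs-\bu)\,x(\bs)\qquad(\bu\in\Rp^d).
\]
Then
\begin{equation}\label{eq:identity}
    Q_T(x)=\sum_{K}2^{|K|}\int_{\Omega_K}\ip{S_{T,K}\,y(\bu)}{y(\bu)}\,d\bu .
\end{equation}
\end{lemm}

\begin{proof}
Fix $\bs,\bt\in\Rp^d$, let $\bmin$ be their co-ordinatewise minimum, and consider
the smooth function
\[
    g(\bu)=\ip{T(\bs-\bu)\,x(\bs)}{T(\bt-\bu)\,x(\bt)}
    \qquad(\bz\leq\bu\leq\bmin).
\]
Since $\bs-\bmin=(\bs-\bt)^{+}$ and $\bt-\bmin=(\bs-\bt)^{-}$, the number
$g(\bmin)$ is the $(\bs,\bt)$-summand of $Q_T(x)$. By the product rule, each
derivative $\partial/\partial u_i$ inserts a factor $-A_i$ into one of the two
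arguments of the inner product. Hence
\begin{align*}
    \partial_Kg(\bu)
    &=(-1)^{|K|}\sum_{C\subseteq K}
      \ip{A(K\setminus C)\,T(\bs-\bu)\,x(\bs)}{A(C)\,T(\bt-\bu)\,x(\bt)}\\
    &=2^{|K|}\ip{S_{T,K}\,T(\bs-\bu)\,x(\bs)}{T(\bt-\bu)\,x(\bt)}.
\end{align*}
Now apply $f(m_i)=f(0)+\int_0^{m_i}f'$ in each of the $d$ variables in turn. This
gives one term for each set $K$ of variables in which the integral is
chosen:\footnote{This elementary formula is known as the anchored decomposition of
$g$, \emph{cf.} \cite{KSWW2010}.}
\[
    g(\bmin)=\sum_{K}\int_{\{\bu\in\Omega_K\,\mid\,\bu\leq\bmin\}}
    \partial_Kg(\bu)\,d\bu .
\]
Finally, sum over $\bs$ and $\bt$ in the support of $x$. The constraint
$\bu\leq\bmin$ means that $\bs\geq\bu$ and $\bt\geq\bu$. So the sums over $\bs$
and $\bt$ separate under the integral, and each of them yields $y(\bu)$.
\end{proof}

\section{Main results}\label{sec:main}

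\subsection{Classification of regular unitary dilatability}

By Lemma~\ref{lemm:gns}, statement (1) of Theorem~\ref{thm:main} is the
non-negativity of the left-hand side of \eqref{eq:identity}, whereas (2) concerns
the integrands on the right. To get from (1) to (2) we choose $x$ so that $y$ is
concentrated on a small cube in a single face.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
\textbf{(2) $\Rightarrow$ (1):}
Let $x$ be finitely supported. After a translation, which does not change
$Q_T(x)$, its support lies in $\Rp^d$. All integrands in \eqref{eq:identity} are
non-negative, so $Q_T(x)\geq0$ and Lemma~\ref{lemm:gns} applies.

\smallskip\noindent
\textbf{(1) $\Rightarrow$ (2):}
Fix $K$, $\xi\in\HH$ and $h>0$. Put
\[
    x(h\be_C)=(-1)^{|K\setminus C|}\,T(h\be_{K\setminus C})\,\xi
    \qquad(C\subseteq K),
\]
and $x=0$ elsewhere. Then $y(\bu)=0$ unless $\bu\leq h\be_K$. For
$\bz\leq\bu\leq h\be_K$ one has $h\be_C\geq\bu$ exactly when
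$C\supseteq\supp\bu$, whence
\[
    y(\bu)=\Bigl(\sum_{\supp\bu\subseteq C\subseteq K}(-1)^{|K\setminus C|}\Bigr)
    \,T(h\be_K-\bu)\,\xi .
\]
The alternating sum is $1$ if $\supp\bu=K$ and $0$ otherwise. Thus only the face
$\Omega_K$ contributes to \eqref{eq:identity}, and Lemma~\ref{lemm:gns} gives
\[
    0\leq Q_T(x)=2^{|K|}\int_{\{\bu\in\Omega_K\,\mid\,\bu\leq h\be_K\}}
    \ip{S_{T,K}\,T(h\be_K-\bu)\xi}{T(h\be_K-\bu)\xi}\,d\bu .
\]
The domain of integration has measure $h^{|K|}$. Dividing by $(2h)^{|K|}$ and
letting $h\to0$, we obtain $\ip{S_{T,K}\xi}{\xi}\geq0$.

\smallskip\noindent
\textbf{(1) $\Rightarrow$ (3) $\Rightarrow$ (4):}
The constant net $T^{(\alpha)}=T$ witnesses (3), and any net as in (3) witnesses
(4).

\smallskip\noindent
\textbf{(4) $\Rightarrow$ (1):}
For finitely supported $x$ the sum in \eqref{eq:form} is finite, so that
$Q_T(x)=\lim_\alpha Q_{T^{(\alpha)}}(x)$. By Lemma~\ref{lemm:gns} each
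$Q_{T^{(\alpha)}}(x)$ is non-negative. Hence so is $Q_T(x)$, and the same lemma
yields (1).
\end{proof}

\begin{rem}
The proof in \cite{Dahya2022} witnesses (3) by exponentially damped semigroups,
such as $T^{(\varepsilon)}(\bt)=e^{-\varepsilon\sum_it_i}\,T(\bt)$ with
$\varepsilon\downarrow0$. They are not needed above, but are easily recovered. One
has $S_{T,K}=(\prod_{i\in K}D_i)(\Id)$ for the commuting maps
$D_i(X)=-\frac12(A_i^{*}X+XA_i)$, and damping replaces $D_i$ by $D_i+\varepsilon$.
So under (2),
\[
    S_{T^{(\varepsilon)},K}
    =\sum_{C\subseteq K}\varepsilon^{|K\setminus C|}S_{T,C}
    \geq\varepsilon^{|K|}\Id
\]
(\emph{cf.} \cite[Proposition~3.2]{Dahya2022}), and each $T^{(\varepsilon)}$
admits a regular unitary dilation by (2)~$\Rightarrow$~(1).
\end{rem}

\section{Application to unbounded generators}\label{sec:unbounded}

Now let $T$ be an arbitrary $d$-parameter $C_0$-semigroup over $\HH$. Call a dense
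linear subspace $\DD\subseteq\HH$ an \emph{admissible domain} if it lies in the
domain of every $A_i$ and is invariant under all $A_i$ and all $T(\bt)$.

The usual G\aa rding construction provides one. Take the linear span of the
vectors $\xi_\varphi=\int\varphi(\bt)T(\bt)\xi\,d\bt$, where $\xi\in\HH$ and
$\varphi\in C_c^\infty((0,\infty)^d)$. This span is invariant because
$T(\ba)\xi_\varphi=\xi_{\varphi(\cdot-\ba)}$ and
$A_i\xi_\varphi=-\xi_{\partial_i\varphi}$. It is dense because
$\xi_\varphi\to\xi$ as $\varphi$ runs through an approximate identity.

If $\DD$ is admissible and $\xi\in\DD$, then
\begin{equation}\label{eq:orbit}
    \frac{\partial}{\partial t_i}T(\bt)\xi=T(\bt)A_i\xi=A_iT(\bt)\xi .
\end{equation}
By iteration, the orbit of $\xi$ is smooth on $\Rp^d$ (with one-sided derivatives
at the boundary). By the symmetry of second derivatives, the $A_i$ commute on
$\DD$. Thus $A(C)$ is well defined on $\DD$.

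\begin{defn}
The \emph{dissipation forms} of $T$ on an admissible domain $\DD$ are
\[
    \sigma_K(\xi,\eta)=\bigl(-\tfrac12\bigr)^{|K|}\sum_{C\subseteq K}
    \ip{A(K\setminus C)\xi}{A(C)\eta}\qquad(\xi,\eta\in\DD).
\]
The generators are \emph{completely dissipative on $\DD$} if
$\sigma_K(\xi,\xi)\geq0$ for all $K$ and all $\xi\in\DD$.
\end{defn}

For bounded generators $\sigma_K(\xi,\eta)=\ip{S_{T,K}\xi}{\eta}$, so this extends
Definition~\ref{defn:diss}.

\begin{proof}[Proof of Theorem~\ref{thm:unbounded}]
If $x$ in Lemma~\ref{lemm:identity} takes values in $\DD$, then so does $y$. The
proof of that lemma uses only the smoothness of orbits and the rule
\eqref{eq:orbit}. (If some $m_i=0$, the terms with $i\in K$ are integrals over the
empty set, and no derivative in $u_i$ is needed.) Hence \eqref{eq:identity} holds
for such $x$, with integrands $\sigma_K(y(\bu),y(\bu))$.

Suppose that the generators are completely dissipative on $\DD$. By this identity
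and translation invariance, $Q_T(x)\geq0$ for all finitely supported $\DD$-valued
$x$. Since $\DD$ is dense and \eqref{eq:form} is a finite sum, the same holds for
$\HH$-valued $x$. Lemma~\ref{lemm:gns} now provides the dilation.

Conversely, suppose that a dilation exists and let $\xi\in\DD$. The function $x$
used for (1)~$\Rightarrow$~(2) in \S\ref{sec:main} is then $\DD$-valued.
Substituting $\bv=h\be_K-\bu$ in the integral obtained there, we get
\begin{equation}\label{eq:cube}
    \int_{\{\bv\in\Omega_K\,\mid\,\bv\leq h\be_K\}}
    \sigma_K(T(\bv)\xi,T(\bv)\xi)\,d\bv\geq0\qquad(h>0).
\end{equation}
The integrand is continuous in $\bv\in\Rp^d$, because
$A(C)T(\bv)\xi=T(\bv)A(C)\xi$. Dividing by $h^{|K|}$ and letting $h\to0$ gives
$\sigma_K(\xi,\xi)\geq0$.
\end{proof}

\begin{rem}
Ptak's criterion for finitely many semigroups is a by-product of this proof. For
$\xi\in\DD$ the product rule gives
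$\partial_K\|T(\bv)\xi\|^2=(-2)^{|K|}\sigma_K(T(\bv)\xi,T(\bv)\xi)$. Hence
$2^{|K|}$ times the integral in \eqref{eq:cube} equals $\ip{B_{T,K}(h)\xi}{\xi}$,
where
\[
    B_{T,K}(h)=\sum_{C\subseteq K}(-1)^{|C|}\,T(h\be_C)^{*}T(h\be_C)
\]
is the Brehmer operator. So a regular unitary dilation forces $B_{T,K}(h)\geq0$
for all $K$ and all $h>0$. Conversely, positivity of all $B_{T,K}(h)$ along a
sequence $h\downarrow0$ gives complete dissipativity on $\DD$, and thus a regular
unitary dilation.
\end{rem}

\end{document}
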